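# Asymptotic classification of embeddings of nuclear C\*-algebras into finite C\*-algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lin and Niu determined when two unital embeddings of an AH-algebra into a simple C\*-algebra of tracial rank at most one are asymptotically unitarily equivalent. We prove that their criterion holds for every unital separable nuclear domain satisfying the UCT, and for a class of codomains containing both theirs and all unital simple separable exact finite $\mathcal Z$-stable C\*-algebras. The codomain need not be simple, nuclear or $\mathcal Z$-stable. We also determine the range of the invariant, and give a classification that does not assume the UCT.

## 1. Introduction

Unital $*$-homomorphisms $\varphi,\psi:A\to B$ are *asymptotically unitarily equivalent*, written $\varphi\sim\psi$, if there is a norm-continuous path $(u_t)_{t\ge0}$ of unitaries in $B$ with $u_t\varphi(a)u_t^*\to\psi(a)$ for all $a\in A$.

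### Previous results

For purely infinite codomains, this relation is governed by $KK$-theory, by the work of Kirchberg and Phillips [Ph]. In the finite case, Kishimoto and Kumjian [KK] found a further obstruction, the rotation map. The $KK$-class, the traces and the rotation map were then shown to determine the relation in the following cases.

- AH domains and simple codomains of tracial rank zero (Lin [L2]). Lin and Niu [LN1] proved results on the range of the invariant.
- Simple nuclear algebras of tracial rank at most one, with the UCT for the domain (Lin [L3]).
- AH domains and simple codomains of tracial rank at most one (Lin and Niu [LN2, Theorem 4.2 and Corollary 4.7]).
- Simple UHF-stable algebras of generalized tracial rank at most one, with nuclear UCT domain (Gong, Lin and Niu [GLN2]).

To my knowledge these are the strongest asymptotic results for unital finite algebras. All of them assume an inductive limit or tracial approximation structure on both sides.

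For the coarser relation of *approximate* unitary equivalence, Carrión, Gabe, Schafhauser, Tikuisis and White [CGSTW, Theorem B] classified unital embeddings of all separable nuclear UCT algebras into simple separable nuclear $\mathcal Z$-stable algebras. See [GM, HW, ELN] for recent developments. Approximate unitary equivalence preserves neither the $KK$-class nor the rotation class, so these results do not determine the asymptotic classes.

### New results

Write $T(B)$ for the tracial states of $B$, and $d_\tau(a)=\lim_n\tau(a^{1/n})$.

**Definition.** A unital separable C\*-algebra $B$ is *admissible* if:

1. $T(B)\neq\emptyset$, and $B$ has no nonzero finite-dimensional representations;
2. if $a,b\in M_n(B)_+$ and $d_\tau(a)<d_\tau(b)$ for all $\tau\in T(B)$, then $a$ is Cuntz subequivalent to $b$;
3. $B$ has complemented partitions of unity (CPoU) in the sense of [CETWW].

Condition 3 is used only through Theorem 2.1. It follows from uniform property $\Gamma$ [CETWW, C+]. Admissibility passes to matrix algebras. The following unital separable algebras are admissible.

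- **Exact $\mathcal Z$-stable algebras all of whose nonzero quotients have a tracial state.** They have uniform property $\Gamma$. In condition 2 the element $b$ is necessarily full, so the condition follows from almost unperforation [R2] and Haagerup's theorem [Ha]. This covers every simple exact finite $\mathcal Z$-stable $B$, and $C(X,B)$ for such $B$ and compact metrizable $X$.
- **Infinite-dimensional simple algebras of tracial rank at most one.** They satisfy condition 2 [GLN1, §9], and tracial approximate divisibility [L1, Theorem 5.4] gives uniform property $\Gamma$.
- **Infinite-dimensional simple algebras with a unique trace which satisfy condition 2.** Here CPoU holds trivially. An example is $C^*_r(\mathbb F_2)$ [AGKP].

A unital $*$-homomorphism $\varphi:A\to B$ is *tracially faithful* if $\tau\circ\varphi$ is faithful for all $\tau\in T(B)$. For simple $B$ this just means that $\varphi$ is injective. Put $T(\varphi)(\tau)=\tau\circ\varphi$ and $V=\operatorname{Aff}T(B)$. Let $\rho_B:K_0(B)\to V$ be the pairing, and set
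$$\mathcal R_0=\{\rho_B\circ d: d\in\operatorname{Hom}(K_1(A),K_0(B))\}.$$
The rotation class $\overline R_{\varphi,\psi}\in\operatorname{Hom}(K_1(A),V)/\mathcal R_0$ is the one used in [LN2]. We recall it in §2.

**Theorem A (uniqueness).** *Let $A$ be unital, separable and nuclear and satisfy the UCT. Let $B$ be admissible, and let $\varphi,\psi:A\to B$ be tracially faithful. Then $\varphi\sim\psi$ if and only if*
$$[\varphi]=[\psi]\ \text{ in }KK(A,B),\qquad T(\varphi)=T(\psi),\qquad \overline R_{\varphi,\psi}=0.$$

**Theorem B (range).** *Let $A$ and $B$ be as in Theorem A.*

1. *Let $\kappa\in KK(A,B)$ satisfy $\kappa_*[1_A]=[1_B]$. Let $\gamma:T(B)\to T(A)$ be a continuous affine map into the faithful traces, with $\rho_B(\kappa_*x)(\tau)=\rho_A(x)(\gamma(\tau))$ for all $x\in K_0(A)$ and $\tau\in T(B)$. Then there is a unital $*$-homomorphism $\psi:A\to B$ with $[\psi]=\kappa$ and $T(\psi)=\gamma$.*
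2. *Fix such a $\psi$. Then $\varphi\mapsto\overline R_{\varphi,\psi}$ is a bijection from the $\sim$-classes of unital $*$-homomorphisms inducing $(\kappa,\gamma)$ onto $\operatorname{Hom}(K_1(A),V)/\mathcal R_0$.*

Both theorems come from a classification that does not use the UCT. Put $\|b\|_2=\sup_{\tau\in T(B)}\tau(b^*b)^{1/2}$ and
$$\mathcal B=\frac{C_b([0,\infty),B)}{C_0([0,\infty),B)},\qquad \mathcal J=\{b\in\mathcal B:\lim_{t\to\infty}\|b(t)\|_2=0\},\qquad \mathcal Q=\mathcal B/\mathcal J.$$
Let $q:\mathcal B\to\mathcal Q$ be the quotient map, and regard $B\subset\mathcal B$ as the constant functions. The group $G$ of homeomorphisms of $[0,\infty)$ acts on these algebras by $r^*b=b\circ r$.

**Theorem C (no UCT).** *Let $A$ be unital, separable and nuclear, let $B$ be admissible, and let $\psi:A\to B$ be tracially faithful. If $\varphi:A\to B$ is unital and $T(\varphi)=T(\psi)$, there is a unitary $u\in\mathcal B$ such that $\operatorname{Ad}u\circ\varphi$ and $\psi$ agree modulo $\mathcal J$. The class*
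$$\langle\varphi,\psi\rangle=[\operatorname{Ad}u\circ\varphi,\psi]\in KK(A,\mathcal J)$$
*does not depend on $u$. It gives a bijection from the $\sim$-classes of such $\varphi$ onto*
$$\{x\in KK(A,\mathcal J)^G:x_*[1_A]=0\}.$$

**Corollary D.** *Let $B$ be unital, simple, separable, exact, finite and $\mathcal Z$-stable.*

1. *If $B$ is nuclear and satisfies the UCT, then $\alpha\in\operatorname{Aut}(B)$ is asymptotically inner if and only if $[\alpha]=[\mathrm{id}]$, $T(\alpha)=\mathrm{id}$ and $\overline R_{\alpha,\mathrm{id}}=0$.*
2. *Let $A$ be as in Theorem A. Unital embeddings $\varphi,\psi:A\to B$ have the same $KK$-class if and only if $\varphi$ is homotopic, through unital embeddings, to a unitary conjugate of $\psi$.*
3. *Suppose both $A$ and $B$ are unital, simple, separable, nuclear, finite and $\mathcal Z$-stable, with no UCT assumed. If a unital embedding $\varphi:A\to B$ is invertible in $KK$ and on traces, then it has a two-sided inverse up to $\sim$. In particular, it is a homotopy equivalence.*

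### Method

We follow the trace-kernel strategy of Schafhauser [S1] and [CGSTW], with paths in place of sequences, and use Szabó's $KK$-uniqueness theorem [Sz]. The invariant in Theorem C is modelled on the $KL$-valued invariant of [S2]. The new steps are:

- the tracial classification of maps into $\mathcal Q$, and the computation of $K_*(\mathcal Q)$ (§3);
- absorption for the ideal $\mathcal J$ (§4);
- the identification of the resulting invariant with the rotation class, and the construction of $G$-invariant $KK$-classes (§6).

The passage between paths and the shift on sequences is in the spirit of [Th2].

## 2. Tools

From now on $A$ is unital, separable and nuclear, and $B$ is admissible. The UCT is assumed only where stated.

### Tracial classification

Let $B_\infty=\ell^\infty(B)/c_0(B)$. Let $J\subset B_\infty$ be the ideal of $\|\cdot\|_2$-null sequences, and put $B^\infty=B_\infty/J$. A *limit trace* on $B^\infty$ has the form $(b_n)\mapsto\lim_{n\to\omega}\tau_n(b_n)$, with $\tau_n\in T(B)$ and $\omega$ a free ultrafilter.

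**Theorem 2.1** ([CETW, §2]; see also [C+]).

1. *For separable self-adjoint $S\subset B^\infty$, the unitary group of $B^\infty\cap S'$ is path connected.*
2. *The convex hull of the limit traces is weak\* dense in $T(B^\infty)$.*
3. *If $D$ is unital, separable and nuclear, every continuous affine map $T(B^\infty)\to T(D)$ is induced by a unital $*$-homomorphism $D\to B^\infty$, unique up to unitary equivalence.*

### $KK$-theory

For separable $D$ and arbitrary $E$, let $KK(D,E)=\varinjlim KK(D,E_0)$, the limit over separable subalgebras $E_0\subset E$ [CGSTW, Appendix B]. Since $A$ is nuclear, every extension gives a long exact sequence in $KK(A,-)$ [Bl]. Homomorphisms $\Phi,\Psi:D\to E$ that agree modulo an ideal $I$ define a class $[\Phi,\Psi]\in KK(D,I)$, whose image in $KK(D,E)$ is $[\Phi]-[\Psi]$.

If $A$ satisfies the UCT, then the UCT sequence holds for arbitrary $E$. Indeed, $K_*(A)$ is countable and any countably many separable subalgebras lie in a single one, so Hom and Ext commute with the limit.

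As $C_0([0,\infty),B)$ is contractible, $KK(A,\mathcal B)\cong KK(A,C_b([0,\infty),B))$. Evaluation at $0$ therefore gives a left inverse
$$\mathrm{ev}:KK(A,\mathcal B)\to KK(A,B)\tag{2.1}$$
for the map induced by $B\subset\mathcal B$.

Every unitary of $\mathcal B$ lifts to a unitary path, by polar decomposition for large $t$. Hence $\varphi\sim\psi$ if and only if $\varphi$ and $\psi$ are unitarily equivalent in $\mathcal B$.

### Absorption

An extension $0\to I\to E\to D\to0$ is *purely large* if, for every $z\in E\setminus I$, the algebra $\overline{zIz^*}$ contains a stable subalgebra that is full in $I$. A superscript $+$ means that a new unit is adjoined.

**Theorem 2.2.** *Let $0\to I\to E\to A\to0$ be an extension with $E$ separable and $I$ stable. Suppose $0\to I\to E^+\to A^+\to0$ is purely large.*

1. *If the class of the extension in $KK^1(A,I)$ is zero, it has a $*$-homomorphic splitting.*
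2. *If $\Psi$ is a splitting and $x\in KK(A,I)$, there is a splitting $\Phi$ with $[\Phi,\Psi]=x$.*
3. *If $\Phi,\Psi$ are splittings with $[\Phi,\Psi]=0$, there is a continuous path $(w_\lambda)_{\lambda\ge0}$ of unitaries in $1+I$ with $\operatorname{Ad}w_\lambda\circ\Phi\to\Psi$ pointwise.*

Indeed, the extension is absorbing by Elliott and Kucerovsky [EK, Theorem 6] (see [Ga] for the unitization), which gives (1). Moreover $E\subset M(I)$, and every splitting is an absorbing representation. Part (2) is then the description of $KK(A,I)$ by Cuntz pairs with a prescribed absorbing second entry ([Th1], [CGSTW, §5]). Part (3) is [Sz, Theorem A].

### Determinants and rotation

For $b\in B$ put $\hat b(\tau)=\tau(b)$. The map $B_{sa}\to V$, $b\mapsto\hat b$, is onto [CGSTW, §2]. Applied pointwise, it gives a $G$-equivariant map
$$\mathcal Q_{sa}\to\mathcal V:=C_b([0,\infty),V)/C_0([0,\infty),V),$$
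which is onto by the Bartle–Graves theorem. We extend both maps complex linearly, and to matrices by summing diagonal entries. They are tracial, so we obtain $\rho_{\mathcal Q}:K_0(\mathcal Q)\to\mathcal V$. We regard $V\subset\mathcal V$ as the constants.

The de la Harpe–Skandalis determinant [HS] of a piecewise smooth unitary path $z$ in $M_n(B)$ or $M_n(\mathcal Q)$ is
$$\Delta(z)=\frac1{2\pi i}\int_0^1\widehat{z'(\lambda)z(\lambda)^*}\,d\lambda .$$
It depends only on the homotopy class with fixed endpoints, so it is defined for all continuous paths. It is additive under concatenation and pointwise products. On loops it agrees, under Bott periodicity, with $\rho_B$ or $\rho_{\mathcal Q}$.

Suppose $[\varphi]=[\psi]$ and $T(\varphi)=T(\psi)$. Let
$$M=\{(f,a)\in C([0,1],B)\oplus A:f(0)=\varphi(a),\ f(1)=\psi(a)\},\qquad\pi(f,a)=a.$$
The formula $R[(f,a)]=\Delta(f)$ defines a homomorphism $R:K_1(M)\to V$. The extension $0\to SB\to M\to A\to0$ has boundary class $\pm([\varphi]-[\psi])=0$. So there is $\zeta\in KK(A,M)$ with $\pi_*\zeta=[\mathrm{id}_A]$. Set
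$$\overline R_{\varphi,\psi}=R\circ\zeta_*+\mathcal R_0 .$$
Any splitting of $K_1(M)\to K_1(A)$ gives the same class as $\zeta_*$.

## 3. The tracial path algebra

Call a continuous function $F$ on $[0,\infty)$ *slow* if $\sup_{0\le\lambda\le1}\|F(t+\lambda)-F(t)\|\to0$ as $t\to\infty$.

Given continuous functions $F_1,F_2,\dots$, there is $r\in G$ such that every $F_k\circ r$ is slow. To see this, subdivide each $[m-1,m]$ into finitely many intervals on which $F_1,\dots,F_m$ oscillate by less than $1/m$. Let $r$ be piecewise linear and send the integers to the successive subdivision points.

Let $\sigma$ be the shift automorphism $(b_n)\mapsto(b_{n+1})$ of $B_\infty$ and of $B^\infty$, and put
$$\mathcal T=\{f\in C([0,1],B^\infty):f(1)=\sigma(f(0))\}.$$

**Lemma 3.1.** *There is a unital embedding $\mathcal T\subset\mathcal Q$ with the following properties.*

1. *For $f\in\mathcal T$, we have $\hat f=0$ if and only if $\tau(f(\lambda))=0$ for all $\lambda\in[0,1]$ and $\tau\in T(B^\infty)$.*
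2. *Every separable subset of $\mathcal Q$ is carried by some $r\in G$ into the algebra $(B^\infty)^\sigma$ of constant functions in $\mathcal T$.*

*Proof.* Send a bounded uniformly continuous $F:[0,\infty)\to B$ to the function $f(\lambda)=(F(n+\lambda))_n$. This is a $*$-homomorphism into $\mathcal T$.

It is onto. Given $f$, lift it to $\tilde f\in C([0,1],\ell^\infty(B))$ and add $\lambda(\sigma\tilde f(0)-\tilde f(1))$. The coordinates of the resulting lift concatenate to a uniformly continuous $F$.

By uniform continuity, the kernel consists exactly of the $F$ with $\|F(t)\|_2\to0$. This gives the embedding. In the same way, $\hat f=0$ if and only if all limit traces vanish on all $f(\lambda)$, so (1) follows from Theorem 2.1(2). Slow functions are uniformly continuous and give constant $f$, which proves (2). ∎

**Proposition 3.2.** *Let $D$ be unital, separable and nuclear.*

1. *Unital $*$-homomorphisms $\theta,\theta':D\to\mathcal Q$ with $\widehat{\theta(d)}=\widehat{\theta'(d)}$ for all $d$ are unitarily equivalent.*
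2. *Let $\beta:D\to\mathcal Q$ be a unital positive map with $\widehat{\beta(cd)}=\widehat{\beta(dc)}$ for all $c,d$. Then there is a unital $*$-homomorphism $\theta:D\to\mathcal Q$ with $\widehat{\theta(d)}=\widehat{\beta(d)}$ for all $d$.*
3. *For every unital $*$-homomorphism $\theta:D\to\mathcal Q$, the unitary group of $\mathcal Q\cap\theta(D)'$ is path connected.*

*Proof.* (1) By Lemma 3.1 we may assume that both maps take values in $(B^\infty)^\sigma$, and then they agree on $T(B^\infty)$. Theorem 2.1(3) gives a unitary $v\in B^\infty$ with $\theta'=\operatorname{Ad}v\circ\theta$. Applying $\sigma$ shows that $v^*\sigma(v)$ commutes with $\theta(D)$. Join $1$ to $v^*\sigma(v)$ by a unitary path $z_\lambda$ in $B^\infty\cap\theta(D)'$. Then $\lambda\mapsto vz_\lambda$ is a unitary of $\mathcal T$ conjugating $\theta$ to $\theta'$.

(2) We may assume $\beta(D)\subset(B^\infty)^\sigma$. Then $\tau\circ\beta$ is a trace for each $\tau\in T(B^\infty)$. So there is a unital $*$-homomorphism $\Xi:D\to B^\infty$ with $\tau\circ\Xi=\tau\circ\beta$ for all $\tau$. Since $\sigma\beta=\beta$, the maps $\sigma\Xi$ and $\Xi$ agree on traces, so $\sigma\Xi=\operatorname{Ad}v\circ\Xi$ for a unitary $v$. Join $1$ to $v$ by a unitary path $v_\lambda$. Then $\theta(d)(\lambda)=v_\lambda\Xi(d)v_\lambda^*$ defines the required map into $\mathcal T$.

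(3) Let $z$ be a unitary in the commutant, and let $\Theta:D\otimes C(\mathbb T)\to\mathcal Q$ be the map defined by $(\theta,z)$. Apply (2) to the map $c\otimes g\mapsto\Theta(c)\int_0^1g$ on $D\otimes C(\mathbb T)\otimes C[0,1]$. By (1), the resulting homomorphism can be conjugated so that it extends $\Theta$. We obtain a positive contraction $k$ commuting with $\theta(D)$ and $z$ such that
$$\widehat{\Theta(c)g(k)}=\widehat{\Theta(c)}\int_0^1g .$$
Put $y=e^{2\pi ik}$. For $n\ne0$ we have $\widehat{\theta(d)(zy)^n}=0=\widehat{\theta(d)y^n}$. By (1), the homomorphisms on $D\otimes C(\mathbb T)$ defined by $(\theta,zy)$ and $(\theta,y)$ are unitarily equivalent. Thus $z=vyv^*y^*$ for a unitary $v$ commuting with $\theta(D)$. The path $ve^{2\pi i\lambda k}v^*e^{-2\pi i\lambda k}$ joins $1$ to $z$ in the commutant. ∎

**Corollary 3.3.** *Every unitary of $\mathcal Q$ lifts to the identity component of the unitary group of $\mathcal B$. Moreover $K_1(\mathcal Q)=0$, and $\rho_{\mathcal Q}:K_0(\mathcal Q)\to\mathcal V$ is an isomorphism.*

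*Proof.* Apply Proposition 3.2 to the admissible algebras $M_n(B)$. Part (3) with $D=\mathbb C$ gives the first two claims. Part (1) with $D=\mathbb C^2$ shows that $\rho_{\mathcal Q}$ is injective.

For a positive contraction $b\in\mathcal Q$, part (2) with $\beta(c_1,c_2)=c_1b+c_2(1-b)$ gives a projection with the same image in $\mathcal V$ as $b$. These images generate $\mathcal V$ as a group, so $\rho_{\mathcal Q}$ is onto. ∎

**Lemma 3.4.** *For every continuous affine $\gamma:T(B)\to T(A)$ there is a unital $*$-homomorphism $\theta:A\to\mathcal Q$ such that $r^*\theta=\theta$ for all $r\in G$, and $\widehat{\theta(a)}$ is the constant path with value $\tau\mapsto\gamma(\tau)(a)$.*

*Proof.* By Theorem 2.1(3), choose a map $A\to B^\infty$ inducing $\tau\mapsto\gamma(\tau|_B)$. By the Choi–Effros theorem, lift it to unital completely positive maps $\theta_n:A\to B$. Then
$$\sup_{\tau\in T(B)}|\tau(\theta_n(a))-\gamma(\tau)(a)|\to0\qquad(a\in A).$$
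By Theorem 2.1, any two subsequences of $(\theta_n)$ define unitarily equivalent maps into $B^\infty$, and the unitary lifts to a sequence of unitaries. Consequently, for each finite $F\subset A$ and $\varepsilon>0$ there is $N$ such that any $\theta_m,\theta_n$ with $m,n\ge N$ are unitarily conjugate on $F$ to within $\varepsilon$ in $\|\cdot\|_2$.

Use increasing finite sets with dense union and tolerances $2^{-k}$. After passing to a subsequence and conjugating successively, each sequence $(\theta_n(a))_n$ is $\|\cdot\|_2$-Cauchy. Its piecewise linear interpolation is then $\|\cdot\|_2$-Cauchy as $t\to\infty$. These interpolations define the required $G$-invariant homomorphism. ∎

## 4. Classification of lifts

Call $e\in\mathcal Q_+$ *large* if $\liminf_{t\to\infty}\min_{\tau\in T(B)}\tau(e(t))>0$.

**Lemma 4.1.** *Let $x\in\mathcal J_+$. Let $y\in\mathcal B$ be a positive contraction with $q(y)e=e$ for some large positive contraction $e$. Then there is $s\in\mathcal J$ with*
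$$s^*s=x,\qquad ys=s,\qquad xs=0.$$

*Proof.* After applying an element of $G$, we may assume that $x$ and $y$ have slow representatives. Restricting representatives to the integers gives elements $x\in J$, $y\in B_\infty$ and $e\in B^\infty$, denoted by the same letters.

*Step 1: for every $c\in J_+$ there is $s\in J$ with $s^*s=x$, $ys=s$ and $cs=0$.*

Represent $y'=(y-c)_+$ by positive contractions $y_n'$, and $x$ by positive elements $x_n$. Fix $0<\varepsilon<1$ and put $g(t)=(t-1+\varepsilon)_+/\varepsilon$. As $y'$ and $y$ agree modulo $J$, we have $g(y')e=e$ in $B^\infty$. Hence
$$\liminf_n\ \inf_\tau d_\tau(g(y_n'))>0,\qquad\text{while}\qquad\sup_\tau d_\tau((x_n-\varepsilon)_+)\le\varepsilon^{-1}\|x_n\|_2\to0 .$$
By comparison and Rørdam's lemma [R1, Proposition 2.4], for large $n$ there is $s_n\in B$ with $s_n^*s_n=(x_n-2\varepsilon)_+$ and $s_ns_n^*\in\overline{g(y_n')Bg(y_n')}$. The second condition gives $\|(1-y_n')s_n\|\le\varepsilon\|s_n\|$.

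Letting $\varepsilon\to0$ slowly with $n$ yields $s\in J$ with $s^*s=x$ and $y's=s$. Then $(y-c)_-s=(y-c)_-y's=0$, so $(y-c)s=s$. Thus $s^*(1-y)s+s^*cs=0$, and therefore $ys=s$ and $cs=0$.

*Step 2: interpolation.* Apply Step 1 with $c=x$ to get $s'$. Apply it again with
$$c=x+\sigma(s's'^*)+\sigma^{-1}(s's'^*)$$
to get $s''$. Put $s_n=s_n'$ for even $n$ and $s_n=s_n''$ for odd $n$. Then $\|s_n^*s_{n+1}\|\to0$. Define
$$s(n+\lambda)=\sqrt{1-\lambda}\,s_n+\sqrt\lambda\,s_{n+1}\qquad(0\le\lambda\le1).$$
Since $x$ and $y$ are slow, $s$ satisfies the three identities in $\mathcal B$. The first of them shows that $s\in\mathcal J$. ∎

For the rest of this section, fix a unital $*$-homomorphism $\theta:A\to\mathcal Q$ such that $\theta(a)$ is large for every nonzero $a\ge0$. Put $E_\theta=q^{-1}(\theta(A))$ and $p=\theta^{-1}\circ q$. We have an extension
$$0\to\mathcal J\to E_\theta\xrightarrow{\ p\ }A\to0 .$$

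**Lemma 4.2.** *Every separable subset of $E_\theta$ lies in a separable unital subalgebra $E$ with $p(E)=A$ such that $I=E\cap\mathcal J$ is stable and $0\to I\to E\to A\to0$ is purely large.*

*Proof.* Let $g(t)=\min(t,1)$. Consider pairs $(z,x)$ with $z\in(E_\theta)_+$, $\|q(z)\|>1$ and $x\in\mathcal J_+$. Lemma 4.1 applies to each such pair with $y=g(z)$, because $e=g((q(z)-1)_+)$ is a nonzero positive contraction in $\theta(A)$.

Let $E_1$ be a separable unital subalgebra that contains the given set and maps onto $A$. Obtain $E_{n+1}$ from $E_n$ by adjoining the elements $s$ of Lemma 4.1 for a countable dense set of pairs from $E_n$. Put $E=\overline{\bigcup E_n}$, so that $I=\overline{\bigcup(E_n\cap\mathcal J)}$. For every pair $(z,x)$ from $E$ there is then a bounded sequence $s_k\in I$ with
$$s_k^*s_k\to x,\qquad g(z)s_k-s_k\to0,\qquad xs_k\to0.\tag{4.1}$$

Let $z\in E_+\setminus I$, rescaled so that $\|q(z)\|>1$. Put $y=g(z)$ and $H=\overline{zIz}=\overline{yIy}$. By (4.1), every $x\in I_+$ is a limit of elements $s_k^*y^2s_k$. So $H$ is full in $I$.

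Now let $x\in H_+$, and choose positive contractions $f_k\in H$ with $xf_k\to x$. The elements $v_k=ys_kf_k$ lie in $H$, and $v_k-s_k\to0$. Hence $v_k^*v_k\to x$ and $(v_k^*v_k)(v_kv_k^*)\to0$. By the Hjelmborg–Rørdam criterion [HR, Theorem 2.1 and Proposition 2.2], a separable algebra with this property is stable.

Taking $z=2$ shows that $I$ is stable. For arbitrary $z\in E\setminus I$, use $\overline{zIz^*}=\overline{zz^*Izz^*}$. ∎

A *lift* of $\theta$ is a unital $*$-homomorphism $\Phi:A\to\mathcal B$ with $q\Phi=\theta$. It has a class $[\Phi]\in KK(A,E_\theta)$.

**Proposition 4.3.**

1. *Two lifts with the same class in $KK(A,E_\theta)$ are unitarily equivalent in $\mathcal B$.*
2. *Every $\eta\in KK(A,E_\theta)$ with $p_*\eta=[\mathrm{id}_A]$ and $\eta_*[1]=[1]$ is the class of a lift.*

*Proof.* We use the de-unitization device of [S1, CGSTW]. Let
$$E'=\{b\in M_2(\mathcal B):q(b)\in\theta(A)\oplus0\}.$$
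This is an extension of $A$ by $M_2(\mathcal J)$. By the five lemma, the corner inclusion $E_\theta\to E'$ induces an isomorphism on $KK(A,-)$.

The algebra $(E')^+$ is $E_{\theta^+}$, where $\theta^+:A\oplus\mathbb C\to M_2(\mathcal Q)$ is given by $(a,c)\mapsto\theta(a)\oplus c1$. Apply Lemma 4.2 to $\theta^+$ and $M_2(B)$. It shows that every separable subset of $E'$ lies in a subextension $0\to I\to E\to A\to0$ satisfying the hypotheses of Theorem 2.2. Call such an $E$ *good*.

*Claim. Splittings $\Phi,\Psi:A\to E'$ with the same $KK$-class are conjugate by a unitary in $1+M_2(\mathcal J)$.*

Choose a good $E$ that contains both ranges and in which the classes agree. By split exactness, $[\Phi,\Psi]=0$ in $KK(A,I)$. Let $(w_\lambda)$ be the path given by Theorem 2.2(3).

Lift $\lambda\mapsto w_\lambda$ to a norm-continuous map $\lambda\mapsto w(\lambda,\cdot)\in C_b([0,\infty),M_2(B))$. Fix a dense sequence $(a_k)$ in $A$, and representatives $\Phi_t(a_k)$ and $\Psi_t(a_k)$. By compactness of $[0,n+1]$, there are $t_n\uparrow\infty$ such that the following hold for $t\ge t_n$, $\lambda\le n+1$ and $k\le n$, with $w=w(\lambda,t)$:
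$$\|w-1\|_2<\tfrac1n,\qquad\|w^*w-1\|<\tfrac1n,\qquad\|ww^*-1\|<\tfrac1n,$$
$$\|w\Phi_t(a_k)w^*-\Psi_t(a_k)\|<\|w_\lambda\Phi(a_k)w_\lambda^*-\Psi(a_k)\|+\tfrac1n .$$
Let $\lambda(t)$ be piecewise linear with $\lambda(t_n)=n$. Then $t\mapsto w(\lambda(t),t)$ represents the required unitary. This proves the Claim.

(1) Apply the Claim to $\Phi\oplus0$ and $\Psi\oplus0$. The resulting unitary commutes with $1\oplus0$, and its upper left corner conjugates $\Phi$ to $\Psi$.

(2) Choose a good $E$ such that $\eta$ comes from $\eta_0\in KK(A,E)$. The class of the extension $E$ is $\partial[\mathrm{id}_A]=\partial p_*\eta_0=0$, so there is a splitting $\Psi$. The difference $\eta_0-[\Psi]$ comes from $KK(A,I)$. Theorem 2.2(2) therefore gives a splitting $\Phi':A\to E'$ of class $\eta$.

The projections $\Phi'(1)$ and $1\oplus0$ have the same class in $K_0(E')$. Since $E'$ splits, $K_0(M_2(\mathcal J))\to K_0(E')$ is injective. So the two projections have the same class in $K_0$ of $\mathbb C(1\oplus0)+M_2(\mathcal J)$. By the Claim with $\mathbb C$ in place of $A$, they are conjugate by a unitary in $1+M_2(\mathcal J)$. Conjugating $\Phi'$ by this unitary preserves its class and gives a map $\Phi\oplus0$, where $\Phi$ is a lift. ∎

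## 5. Classification without the UCT

The next lemma is a version of a result of Kirchberg and Phillips [Ph, Proposition 1.3.7].

**Lemma 5.1.** *Let $\Phi:A\to\mathcal B$ be a unital $*$-homomorphism that is unitarily equivalent to $r^*\Phi$ for every $r\in G$. Then $\Phi$ is unitarily equivalent to a unital $*$-homomorphism $A\to B$.*

*Proof.* Let $(\Phi_t)$ be a unital completely positive lift to $C_b([0,\infty),B)$. Fix a finite set $F\subset A$ and $\varepsilon>0$. We claim that there is $T$ such that, whenever $T\le c<d$, some unitary path $v$ on $[c,d]$ satisfies
$$v(c)=1,\qquad\|v(t)\Phi_t(a)v(t)^*-\Phi_c(a)\|<\varepsilon\quad(a\in F,\ t\in[c,d]).$$

Otherwise this fails on intervals $[c_n,d_n]$ with $d_n<c_{n+1}$ and $c_n\to\infty$. Choose $r\in G$ with $r(c_n)=c_n$, and with $r([c_n,d_n])$ so short that $\|\Phi_{r(t)}(a)-\Phi_{c_n}(a)\|<1/n$ for $t\in[c_n,d_n]$ and $a\in F$. Let $u$ be a unitary path conjugating $\Phi$ to $r^*\Phi$. For large $n$, the path $u(c_n)^*u(t)$ works on $[c_n,d_n]$. This contradiction proves the claim.

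Take increasing finite sets $F_n$ with dense union, and $T_n\uparrow\infty$ satisfying the claim for $(F_n,2^{-n})$. Let $v_n$ be the corresponding path on $[T_n,T_{n+1}]$. Define $w=1$ on $[0,T_1]$ and $w(t)=w(T_n)v_n(t)$ on $[T_n,T_{n+1}]$. On this interval, for $a\in F_n$, the element $w(t)\Phi_t(a)w(t)^*$ stays within $2^{-n}$ of its value at $T_n$. It therefore converges as $t\to\infty$ for every $a\in A$. The limit is the required homomorphism. ∎

Fix a continuous affine map $\gamma:T(B)\to T(A)$ with faithful values, and any $\theta$ with the properties in Lemma 3.4. If $\gamma=T(\psi)$, we may take $\theta=q\psi$. By compactness of $T(B)$, the map $\theta$ satisfies the hypothesis of §4.

Let $\varphi:A\to B$ be unital with $T(\varphi)=\gamma$. By Proposition 3.2(1) and Corollary 3.3, there is a unitary $u\in\mathcal B$, homotopic to $1$, such that $\operatorname{Ad}u\circ\varphi$ is a lift of $\theta$. Put
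$$\langle\varphi\rangle=[\operatorname{Ad}u\circ\varphi]\in KK(A,E_\theta).$$

**Theorem 5.2.** *The class $\langle\varphi\rangle$ is the same for every unitary $u\in\mathcal B$ such that $\operatorname{Ad}u\circ\varphi$ lifts $\theta$. It gives a bijection from the $\sim$-classes of unital $*$-homomorphisms inducing $\gamma$ onto*
$$\{\eta\in KK(A,E_\theta)^G:\ p_*\eta=[\mathrm{id}_A],\ \eta_*[1]=[1]\}.$$

*Proof.* Let $u$ and $u'$ be two such unitaries. Then $q(u'u^*)$ commutes with $\theta(A)$. By Proposition 3.2(3), it is joined to $1$ in the commutant. Lift this path to a unitary path $Z_\lambda$ in $\mathcal B$ with $Z_0=1$. Then $\operatorname{Ad}(Z_\lambda u)\circ\varphi$ is a homotopy of lifts, and $u'(Z_1u)^*\in1+\mathcal J$. So $u$ and $u'$ give the same class.

It follows that $\langle\varphi\rangle$ depends only on the $\sim$-class of $\varphi$. It is $G$-invariant because $r^*(\operatorname{Ad}u\circ\varphi)=\operatorname{Ad}(r^*u)\circ\varphi$. Injectivity is Proposition 4.3(1).

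Given $\eta$ in the displayed set, Proposition 4.3(2) provides a lift $\Phi$ of class $\eta$. Each $r^*\Phi$ is a lift of class $r^*\eta=\eta$, so it is unitarily equivalent to $\Phi$. By Lemma 5.1, $\Phi=\operatorname{Ad}u\circ\varphi$ for some $\varphi:A\to B$. Then $T(\varphi)=\gamma$ and $\langle\varphi\rangle=\eta$. ∎

**Proof of Theorem C.** Take $\theta=q\psi$. Then $\psi$ is a $G$-invariant splitting of $p$. So $KK(A,\mathcal J)$ is equivariantly identified with $\ker p_*$, and $K_0(\mathcal J)$ embeds in $K_0(E_\theta)$. Under this identification $\langle\varphi,\psi\rangle=\langle\varphi\rangle-[\psi]$. Now apply Theorem 5.2. ∎

## 6. Computing the invariant

In this section $A$ satisfies the UCT, and $\gamma$ and $\theta$ are as in §5. Since $\mathcal V$ is divisible, Corollary 3.3 gives $G$-equivariant identifications
$$KK(A,\mathcal Q)=\operatorname{Hom}(K_0(A),\mathcal V),\qquad KK(A,S\mathcal Q)=\operatorname{Hom}(K_1(A),\mathcal V).\tag{6.1}$$
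In the second, $K_1(S\mathcal Q)$ is identified with $\mathcal V$ by $\Delta$. Let
$$P=\{(a,f,b)\in A\oplus C([0,1],\mathcal Q)\oplus\mathcal B:\ f(0)=\theta(a),\ f(1)=q(b)\}.$$
The group $G$ acts on $P$ through the last two coordinates. Define equivariant maps $i:S\mathcal Q\to P$ and $j:E_\theta\to P$ by
$$i(f)=(0,f,0),\qquad j(b)=(p(b),q(b),b).$$
The quotient $P/j(\mathcal J)$ is the mapping cylinder of $\theta$, and the map from $A$ to it induced by $j$ is a homotopy equivalence. By the five lemma, $j_*:KK(A,E_\theta)\to KK(A,P)$ is an isomorphism.

The extension $0\to S\mathcal Q\to P\to A\oplus\mathcal B\to0$ gives the exact sequence
$$KK(A,SA\oplus S\mathcal B)\to KK(A,S\mathcal Q)\xrightarrow{i_*}KK(A,P)\to KK(A,A\oplus\mathcal B)\to KK(A,\mathcal Q).\tag{6.2}$$
Its outer maps are, up to sign, $(x,y)\mapsto\theta_*x-q_*y$.

**Lemma 6.1.** *Let $\theta=q\psi$ and $h\in\operatorname{Hom}(K_1(A),V)$. Then $i_*h=0$ if and only if $h\in\mathcal R_0$.*

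*Proof.* Since $\theta$ factors through $q$, the kernel of $i_*$ is the image of $KK(A,S\mathcal B)$. By the UCT, this consists of the maps $\rho_{\mathcal Q}\circ q_*\circ d$ with $d\in\operatorname{Hom}(K_1(A),K_0(\mathcal B))$.

Traces are constant along continuous paths of projections. Hence $\rho_{\mathcal Q}\circ q_*=\rho_B\circ\mathrm{ev}$, where $\mathrm{ev}:K_0(\mathcal B)\to K_0(B)$ is as in (2.1). As $\mathrm{ev}$ is split surjective, the kernel of $i_*$ is $\mathcal R_0$. ∎

**Lemma 6.2.** *Let $\theta=q\psi$, and suppose $[\varphi]=[\psi]$ and $T(\varphi)=T(\psi)$. With $R$ and $\zeta$ as in §2,*
$$j_*(\langle\varphi\rangle-\langle\psi\rangle)=i_*(R\circ\zeta_*).$$

*Proof.* Choose a unitary path $(u_\lambda)_{\lambda\in[0,1]}$ in $\mathcal B$ such that $u_0=1$ and $\Phi=\operatorname{Ad}u_1\circ\varphi$ lifts $\theta$. Define a homotopy of homomorphisms $H_\lambda:M\to\mathcal B$ by
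$$H_\lambda(f,a)=\begin{cases}u_{1-2\lambda}\,\varphi(a)\,u_{1-2\lambda}^*,&0\le\lambda\le\frac12,\\ f(2\lambda-1),&\frac12\le\lambda\le1.\end{cases}$$
Then $H_0=\Phi\pi$, $H_1=\psi\pi$ and $qH_0=qH_1=\theta\pi$. For $\nu\in[0,1]$ define $\Gamma_\nu:M\to P$ by
$$\Gamma_\nu(m)=\big(\pi(m),\ \lambda\mapsto qH_{\nu\lambda}(m),\ H_\nu(m)\big).$$
We have $\Gamma_0=j\Phi\pi$, while $\Gamma_1$ and $j\psi\pi$ agree modulo $S\mathcal Q$. So $\mu=[\Gamma_1,j\psi\pi]\in KK(M,S\mathcal Q)$ satisfies
$$i_*\mu=[j\Phi\pi]-[j\psi\pi].$$
Taking the Kasparov product with $\zeta$ gives $i_*(\mu\circ\zeta)=j_*(\langle\varphi\rangle-\langle\psi\rangle)$.

For a unitary $v\in M_n(M)$, the class $\mu_*[v]\in K_1(S\mathcal Q)$ is represented by $\Gamma_1(v)\,j\psi\pi(v)^*$. This is the loop
$$\lambda\mapsto qH_\lambda(v)\,\theta\pi(v)^*.$$
The first half of the loop has determinant zero, because the contributions of $u$ and $u^*$ cancel. The second half has determinant $R[v]$. So $\mu_*=R$ on $K_1(M)$, and $\mu\circ\zeta=R\circ\zeta_*$ by (6.1). ∎

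**Proof of Theorem A.** If $\varphi\sim\psi$, then $T(\varphi)=T(\psi)$, and $[\varphi]=[\psi]$ by (2.1). Assume these two equalities, and take $\theta=q\psi$. Theorem 5.2 and Lemmas 6.2 and 6.1 give
$$\varphi\sim\psi\iff\langle\varphi\rangle=\langle\psi\rangle\iff i_*(R\circ\zeta_*)=0\iff\overline R_{\varphi,\psi}=0.\qquad∎$$

**Proof of Theorem B(2).** Take $\theta=q\psi$. The same three results show that, for $\varphi,\varphi'$ inducing $(\kappa,\gamma)$, we have $\varphi\sim\varphi'$ if and only if $\overline R_{\varphi,\psi}=\overline R_{\varphi',\psi}$.

For surjectivity, let $h\in\operatorname{Hom}(K_1(A),V)$ and put $\eta=\langle\psi\rangle+j_*^{-1}i_*h$. This class is $G$-invariant because $G$ fixes $V$. We have $p_*\eta=[\mathrm{id}_A]$ by (6.2), and $\eta_*[1]=[1]$ because $K_0(S\mathcal Q)=0$. Theorem 5.2 gives $\varphi$ with $T(\varphi)=\gamma$ and $\langle\varphi\rangle=\eta$.

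By (6.2), $\varphi$ and $\psi$ have the same class in $KK(A,\mathcal B)$, and hence in $KK(A,B)$ by (2.1). Lemmas 6.2 and 6.1 now give $\overline R_{\varphi,\psi}=h+\mathcal R_0$. ∎

**Proof of Theorem B(1).** Take $\theta$ from Lemma 3.4. Let $P^0\subset P$ be the $G$-invariant subalgebra of triples $(a,f,b)$ with $b\in B$. The sequence (6.2) also holds with $P^0$ and $B$ in place of $P$ and $\mathcal B$.

By (6.1) and the compatibility of $\kappa$ with $\gamma$, the pair $([\mathrm{id}_A],\kappa)$ maps to zero in $KK(A,\mathcal Q)$. It therefore lifts to some $\xi\in KK(A,P^0)$. We modify $\xi$ to make it $G$-invariant.

*Step 1: normalizing the determinant.* Define
$$\delta:K_1(P^0)\to\mathcal V/V,\qquad\delta[(a,f,b)]=\Delta(f)+V .$$
This is well defined. Under a homotopy of unitaries, $\Delta(f)$ changes by the determinants of the two paths of endpoints. Those paths lie in matrices over $\theta(A)$ and over $q(B)$, so their determinants lie in $V$.

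The map $\delta$ is equivariant, and its composite with $K_1(S\mathcal Q)\to K_1(P^0)$ is the quotient map $\mathcal V\to\mathcal V/V$. Choose a linear section $\ell$ of this quotient map, and replace $\xi$ by $\xi-i_*(\ell\circ\delta\circ\xi_*)$. The new $\xi$ still lifts $([\mathrm{id}_A],\kappa)$, and
$$\delta\circ\xi_*=0\quad\text{on }K_1(A).$$

*Step 2: $\xi$ is now invariant.* Put $c(r)=r^*\xi-\xi$. Since $G$ acts trivially on $A\oplus B$, we have $c(r)=i_*h_r$ for some $h_r\in\operatorname{Hom}(K_1(A),\mathcal V)$. By Step 1 and equivariance, $\delta\circ c(r)_*=0$. Thus $h_r$ takes values in $V$, and so $c(r)$ is fixed by $G$. It follows that
$$c(r\circ r')=r'^*(c(r)+\xi)-\xi=c(r)+c(r').$$
So $c$ is a homomorphism from $G$ to an abelian group.

Every such homomorphism is zero, by a standard argument. Given $r$, define $g\in G$ by $g(t)=t+r^{-1}(t)$. Both $g$ and $r\circ g$ move every $t>0$ strictly to the right. They are therefore conjugate in $G$: map the fundamental interval $[1,g(1)]$ increasingly onto $[1,r(g(1))]$ and extend equivariantly. Hence $c(r)+c(g)=c(g)$, and $c(r)=0$.

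*Step 3: realization.* Push $\xi$ forward to $KK(A,P)$ and apply $j_*^{-1}$. This gives $\eta\in KK(A,E_\theta)^G$ with $p_*\eta=[\mathrm{id}_A]$, whose image in $KK(A,\mathcal B)$ is that of $\kappa$.

The element $\eta_*[1]-[1]$ comes from $K_0(\mathcal J)$ and vanishes in $K_0(\mathcal B)$. Since $K_1(\mathcal Q)=0$, the map $K_0(\mathcal J)\to K_0(\mathcal B)$ is injective. So $\eta_*[1]=[1]$.

Theorem 5.2 gives $\psi:A\to B$ with $T(\psi)=\gamma$ and $\langle\psi\rangle=\eta$. Finally, $[\psi]=\kappa$ by (2.1). ∎

**Remark.** Suppose $K_1(A)$ is finitely generated. Then the image of $R\circ\zeta_*$ is finitely generated and torsion free, hence free. So $\overline R_{\varphi,\psi}=0$ if and only if $R$ takes values in $\rho_B(K_0(B))$. This holds whenever $\varphi$ and $\psi$ induce the same map on the abelianized stable unitary groups. Thus [LN2, Theorem 4.8(1)] also extends to the setting of Theorem A.

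## 7. Proof of Corollary D

Part (1) is a special case of Theorem A.

**(2)** The "if" direction is clear. Suppose $[\varphi]=[\psi]$. The algebra $B'=C([0,1],B)$ is admissible. Let $\kappa\in KK(A,B')$ be the class of the constant map $\varphi$, and put
$$\gamma(\tau)(a)=\tau\big(\lambda\mapsto(1-\lambda)\varphi(a)+\lambda\psi(a)\big),\qquad\tau\in T(B').$$
Each $\gamma(\tau)$ is a trace, since scalar functions are central. It is faithful, since for nonzero $a\ge0$ the displayed function vanishes nowhere and so is full in $B'$. The map $\gamma$ is compatible with $\kappa$ because $\varphi$ and $\psi$ agree on $K_0$. Theorem B(1) gives $\Lambda=(\Lambda_\lambda):A\to B'$ inducing $(\kappa,\gamma)$.

The maps $\Lambda_0$ and $\varphi$ agree in $KK$ and on traces, as do $\Lambda_1$ and $\psi$. Let $h_0,h_1:K_1(A)\to V$ represent $\overline R_{\varphi,\Lambda_0}$ and $\overline R_{\psi,\Lambda_1}$. Evaluation at the endpoints gives a linear surjection $\operatorname{Aff}T(B')\to V\oplus V$. So $(h_0,h_1)$ lifts to a homomorphism $h:K_1(A)\to\operatorname{Aff}T(B')$.

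By Theorem B(2), there is $\Lambda'$ inducing $(\kappa,\gamma)$ such that $h$ represents $\overline R_{\Lambda',\Lambda}$. Evaluating the mapping torus at the endpoints gives
$$\overline R_{\Lambda'_0,\Lambda_0}=\overline R_{\varphi,\Lambda_0},\qquad\overline R_{\Lambda'_1,\Lambda_1}=\overline R_{\psi,\Lambda_1}.$$
By Theorem B(2) again, $\varphi\sim\Lambda_0'$ and $\psi\sim\Lambda_1'$. Hence $\Lambda_0'$ and $\Lambda_1'$ are homotopic, through embeddings, to unitary conjugates of $\varphi$ and $\psi$ respectively. Each $\Lambda_\lambda'$ is injective because $\Lambda'$ is tracially faithful. Concatenating the three homotopies and conjugating proves (2).

**(3)** By Schafhauser's theorem [S2], $\varphi$ is approximately unitarily equivalent to an isomorphism. Let $\psi_0:B\to A$ be the inverse of that isomorphism. Then $\psi_0\varphi$ and $\mathrm{id}_A$ agree on traces.

Let $\mathcal J_A$ be the ideal $\mathcal J$ formed from $A$. The map $\varphi^*:KK(B,\mathcal J_A)\to KK(A,\mathcal J_A)$ is a $G$-equivariant isomorphism. Hence
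$$y=(\varphi^*)^{-1}\langle\mathrm{id}_A,\psi_0\varphi\rangle$$
is $G$-invariant, and $y_*[1_B]=0$. Theorem C gives $\psi:B\to A$ with $\langle\psi,\psi_0\rangle=y$. Then
$$\langle\psi\varphi,\psi_0\varphi\rangle=\varphi^*y=\langle\mathrm{id}_A,\psi_0\varphi\rangle,$$
so $\psi\varphi\sim\mathrm{id}_A$ by Theorem C.

The map $\psi$ is again invertible in $KK$ and on traces. The same argument gives $\varphi'$ with $\varphi'\psi\sim\mathrm{id}_B$. Then $\varphi'\sim\varphi'\psi\varphi\sim\varphi$, so $\varphi\psi\sim\mathrm{id}_B$.

Both $\psi\varphi$ and $\varphi\psi$ are therefore homotopic to inner automorphisms. So $\varphi$ has left and right homotopy inverses, and is a homotopy equivalence. ∎

## References

- **[AGKP]** T. Amrutam, D. Gao, S. Kunnawalkam Elayavalli, G. Patchell, *Strict comparison in reduced group C\*-algebras*, Invent. Math. (2025).
- **[Bl]** B. Blackadar, *K-theory for operator algebras*, 2nd ed., Cambridge University Press, 1998.
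- **[C+]** J. Carrión, J. Castillejos, S. Evington, J. Gabe, C. Schafhauser, A. Tikuisis, S. White, *Tracially complete C\*-algebras*, arXiv:2310.20594.
- **[CGSTW]** J. Carrión, J. Gabe, C. Schafhauser, A. Tikuisis, S. White, *Classifying \*-homomorphisms I: Unital simple nuclear C\*-algebras*, arXiv:2307.06480.
- **[CETW]** J. Castillejos, S. Evington, A. Tikuisis, S. White, *Classifying maps into uniform tracial sequence algebras*, arXiv:2006.04485.
- **[CETWW]** J. Castillejos, S. Evington, A. Tikuisis, S. White, W. Winter, *Nuclear dimension of simple C\*-algebras*, Invent. Math. 224 (2021).
- **[EK]** G. Elliott, D. Kucerovsky, *An abstract Voiculescu–Brown–Douglas–Fillmore absorption theorem*, Pacific J. Math. 198 (2001).
- **[ELN]** G. Elliott, C. G. Li, Z. Niu, *Classification of reduced free products of nuclear C\*-algebras*, arXiv:2610.36459.
- **[Ga]** J. Gabe, *A note on nonunital absorbing extensions*, Pacific J. Math. 284 (2016).
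- **[GM]** J. Gabe, A. Miller, *$K_1^\Delta$ for C\*-algebras*, arXiv:2610.06187.
- **[GLN1], [GLN2]** G. Gong, H. Lin, Z. Niu, *A classification of finite simple amenable $\mathcal Z$-stable C\*-algebras*, I and II, C. R. Math. Acad. Sci. Soc. R. Can. 42 (2020).
- **[Ha]** U. Haagerup, *Quasitraces on exact C\*-algebras are traces*, C. R. Math. Acad. Sci. Soc. R. Can. 36 (2014).
- **[HS]** P. de la Harpe, G. Skandalis, *Déterminant associé à une trace sur une algèbre de Banach*, Ann. Inst. Fourier 34 (1984).
- **[HR]** J. Hjelmborg, M. Rørdam, *On stability of C\*-algebras*, J. Funct. Anal. 155 (1998).
- **[HW]** S. Hua, S. White, *Uniqueness for embeddings of nuclear C\*-algebras into type II₁ factors*, arXiv:2601.08779.
- **[KK]** A. Kishimoto, A. Kumjian, *The Ext class of an approximately inner automorphism, II*, J. Operator Theory 46 (2001).
- **[L1]** H. Lin, *Simple nuclear C\*-algebras of tracial topological rank one*, J. Funct. Anal. 251 (2007).
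- **[L2]** H. Lin, *Asymptotically unitary equivalence and asymptotically inner automorphisms*, Amer. J. Math. 131 (2009).
- **[L3]** H. Lin, *Asymptotic unitary equivalence and classification of simple amenable C\*-algebras*, Invent. Math. 183 (2011).
- **[LN1]** H. Lin, Z. Niu, *Lifting KK-elements, asymptotical unitary equivalence and classification of simple C\*-algebras*, arXiv:0802.1484.
- **[LN2]** H. Lin, Z. Niu, *Asymptotic unitary equivalence in C\*-algebras*, arXiv preprint, June 2012.
- **[Ph]** N. C. Phillips, *A classification theorem for nuclear purely infinite simple C\*-algebras*, Doc. Math. 5 (2000).
- **[R1]** M. Rørdam, *On the structure of simple C\*-algebras tensored with a UHF-algebra, II*, J. Funct. Anal. 107 (1992).
- **[R2]** M. Rørdam, *The stable and the real rank of $\mathcal Z$-absorbing C\*-algebras*, Internat. J. Math. 15 (2004).
- **[S1]** C. Schafhauser, *Subalgebras of simple AF-algebras*, Ann. of Math. 192 (2020).
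- **[S2]** C. Schafhauser, *KK-rigidity of simple nuclear C\*-algebras*, arXiv:2408.02745.
- **[Sz]** G. Szabó, *The uniqueness theorem for Kasparov theory*, arXiv:2601.23029.
- **[Th1]** K. Thomsen, *On absorbing extensions*, Proc. Amer. Math. Soc. 129 (2001).
- **[Th2]** K. Thomsen, *Discrete asymptotic homomorphisms in E-theory and KK-theory*, Math. Scand. 92 (2003).
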